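\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\begin{center}
{\Large\textbf{Eigenvalues of the vectorial damped wave equation\\ between the Lyapunov exponents}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
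\end{center}

\begin{abstract}
When the geodesic flow is ergodic, almost all eigenfrequencies of a scalar damped wave equation have the same asymptotic decay rate. G.~Klein asked whether, for a system, they concentrate likewise on the finitely many lines given by the Lyapunov exponents of the damping. We show that they do not. We construct a smooth surface of nonpositive curvature with ergodic geodesic flow, and a smooth positive definite damping, such that every level between two consecutive exponents attracts a positive proportion of the eigenvalues along a sequence of unit frequency windows.
\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d$, and let $a$ be a smooth function on $M$ with values in the Hermitian $n\times n$ matrices. The function $e^{it\tau}u(x)$ solves $(\partial_t^2-\Delta+2a\partial_t)v=0$ exactly when
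\[
\mathcal P(\tau)u=0,\qquad \mathcal P(\tau)=-\Delta-\tau^2+2i\tau a .
\]
The numbers $\tau$ for which this has a nonzero solution are the \emph{eigenvalues}. We count them with their algebraic multiplicity, which is that of $i\tau$ for the generator of the equation. They lie in a horizontal strip, and $O(\lambda^{d-1})$ of them satisfy $\Re\tau\in[\lambda,\lambda+1]$ \cite{MM,Sj,K}. The imaginary part of $\tau$ is the decay rate of the mode.

Geometric optics describes the decay along a unit speed geodesic $x_t$ by the cocycle
\[
\partial_tG_t=-a(x_t)G_t,\qquad G_0=\mathrm{Id}.
\]
If the geodesic flow is ergodic for the Liouville measure, the Lyapunov exponents of $G$ are almost everywhere constant. We write $\Lambda_1\le\dots\le\Lambda_n$ for their opposites and call them the \emph{decay exponents}.

\subsection{Results}

Assume that the flow is ergodic. For $n=1$, Sj\"ostrand \cite{Sj} proved that all but $o(\lambda^{d-1})$ of the eigenvalues with $\Re\tau\in[\lambda,\lambda+1]$ have imaginary part close to $\Lambda_1$, the mean of $a$. Anantharaman \cite{A} and Gong \cite{Go} sharpened this for Anosov flows. For the distribution of the decay rates in integrable geometries, see \cite{AL,HS}.

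For systems, Klein \cite{K} proved that all but $o(\lambda^{d-1})$ of these eigenvalues have imaginary part close to the interval $[\Lambda_1,\Lambda_n]$. He asked whether the interval can be replaced by the finite set $\{\Lambda_1,\dots,\Lambda_n\}$, and if so whether the eigenvalues are shared equally among the exponents \cite[Questions 1 and 2]{K}. (We give the exponents the sign that they have in his main theorem.) He had answered the first question positively on the circle \cite{Kt}. In general the answer is negative.

\begin{theo}\label{main}
Let $n\ge4$. There are a closed $C^\infty$ surface $(M,g)$ of nonpositive curvature, with ergodic geodesic flow, and a $C^\infty$ positive definite Hermitian $n\times n$ damping $a$, such that $\Lambda_1<\Lambda_2$ and the following holds. For every $y\in(\Lambda_1,\Lambda_2)$ there is $c>0$ such that, for every $\varepsilon>0$,
\[
\limsup_{\lambda\to+\infty}\ \frac1\lambda\,\#\{\text{eigenvalues }\tau:\ |\tau-\lambda-iy|<\varepsilon\}\ \ge\ c .
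\]
If $n\ge8$, the damping can be taken real symmetric.
\end{theo}

The number of exceptional eigenvalues thus has the order of the total number of eigenvalues in a unit window, and no part of the gap $(\Lambda_1,\Lambda_2)$ can be removed from Klein's theorem. The conclusion would contradict Sj\"ostrand's concentration if it held for a scalar equation, so the phenomenon belongs to systems.

Random perturbations of non-self-adjoint operators tend to produce the distribution predicted by the symbol \cite{HaS,BS}. Here we go the other way, and tune a sequence of very small perturbations. The mechanism is related to pole placement in control theory \cite{W}, and to the exchange of Oseledets directions that makes Lyapunov exponents discontinuous \cite{Bo,BV}. In our example, however, the exchange is seen only by waves of particular frequencies, and $\Lambda_1$ and $\Lambda_2$ never move.

\subsection{Two open questions}

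Our proof uses four components and a flat cylinder, and it produces a sparse sequence of windows. It leaves the following cases undecided.

\begin{question}
Does concentration at the exponents hold for every damping when the curvature is strictly negative, or when $n\in\{2,3\}$?
\end{question}

\begin{question}
Does it hold for every damping if the eigenvalues are counted in $0\le\Re\tau\le\lambda$, with error $o(\lambda^d)$?
\end{question}

\subsection{Plan of the article}

Section \ref{s2} deduces Theorem \ref{main} from Proposition \ref{step}, which creates one eigenvalue of multiplicity $c\lambda$ by a small perturbation. Section \ref{s3} proves the proposition, after a sketch of the argument. Two probabilistic lemmas are proved in the appendices. The first gives a Weyl law on very short intervals for a perturbed metric, and the second bounds a Gaussian matrix from below.

\section{Proof of Theorem \ref{main}}\label{s2}

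\subsection{Admissible metrics and dampings}

Let $M_+$ be a torus with an open disc removed. Near its boundary $\{r=0\}$ we use coordinates $r\ge0$, $\theta\in\mathbf R/2\pi\mathbf Z$, and we put $Z=\{r\le L\}$. A metric on $M_+$ is \emph{admissible} if
\begin{itemize}
\item it equals $dr^2+d\theta^2$ on $Z$, and $dr^2+f(r)^2d\theta^2$ for $r>L$ close to $L$, where $f(r)=1+\exp(-\log^2(r-L))$;
\item its curvature is negative on $M_+\setminus Z$, and the area of this set is less than $L/100$.
\end{itemize}
To obtain one, dilate a once-punctured hyperbolic torus, replace the exponential warping function of the cusp by a convex function that eventually equals $1$, and keep a long piece of the resulting cylinder. We fix $L\ge10$ for which admissible metrics exist.

``Gevrey'' will mean of Gevrey order $2$. Put $r_c=5/2$ and fix three real Gevrey functions:
\begin{itemize}
\item $\psi\ge0$, supported in $(0,1)$, with $\int\psi=1$;
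\item $\sigma$, supported in $(1,4)$, equal to $1$ on $[2,3]$, with $\int_1^{r_c}\sigma=\int_{r_c}^4\sigma=0$;
\item $\varpi\ne0$, supported in $(2,3)$, with $\int\varpi=0$.
\end{itemize}
Let $\Pi$ be the orthogonal projector of $\C^4$ onto the line through $(0,1,1,1)$. A large constant $A$ and a small constant $\beta>0$ will be fixed in Section \ref{s36}. Put $(a_1,a_2,a_3,a_4)=(1,1,\beta,-\beta)$. For a function $b$, let $\mathbf b$ be the $4\times4$ matrix whose only nonzero entries are $\mathbf b_{21}=b$ and $\mathbf b_{12}=\bar b$. A damping is \emph{admissible} if $a=c_0+\tilde a$, where
\begin{align*}
\tilde a&=a^0+\diag(\sigma_1,-a_2\sigma,-a_3\sigma,-a_4\sigma)+\varpi(r)\Pi,\\
a^0&=\diag(1,1+A\psi(r),\beta,-\beta)+\mathbf b,\\
\sigma_1&=100\psi(r-1)-100\psi(r-3)+\mu(r).
\end{align*}
Here $\mu$ is real, Gevrey and supported in $(2,3)$, with $\int\mu=0$ and $\sup|\mu|<1$. The function $b$ is smooth and supported in $\{6<r<7\}$, with $\sup|b|<1/4$. Only $\mu$ and $b$ vary. The constant $c_0$ is so large that $a\ge\mathrm{Id}$ for all of them.

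Let $M$ be the double of $M_+$, and extend $g$ and $a$ evenly. Taking odd extensions shows that the eigenvalues of the Dirichlet problem on $M_+$ are eigenvalues on $M$, with at least the same multiplicity.

\begin{lem}\label{dyn}
Let $(g,a)$ be a $C^\infty$ limit of admissible pairs, with curvature negative on $M_+\setminus Z$. Then the geodesic flow of $M$ is ergodic, $\Lambda_1=c_0-\beta$, $\Lambda_2=c_0+\beta$ and $\Lambda_3\ge c_0+3/4$.
\end{lem}

\begin{proof}
On a closed nonpositively curved surface of genus at least $2$, the flow is ergodic on the set of vectors whose geodesic meets a point of negative curvature (Pesin \cite{P}; see also \cite{Wu}). Here this set omits only the circles $r=\text{const}$ of the flat cylinder, so it has full measure.

Every other geodesic crosses $\{1\le r\le4\}$ with $dr/dt$ constant. On $[2,3]$ the last three components of $\tilde a$ form the block $\varpi\Pi$, whose holonomy is trivial since $\int\varpi=0$. The rest of $\tilde a$ is diagonal on $[1,4]$, and $\int\sigma=\int\sigma_1=0$. A complete crossing therefore has the same holonomy for $\tilde a$ as for $a^0$, and these two cocycles have the same exponents. Finally, $a^0$ is the direct sum of $\beta$, $-\beta$ and a block that is at least $3/4$.
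\end{proof}

\subsection{The iteration}

\begin{prop}\label{step}
One can choose $A$ and $\beta$ with the following property. For $y\in(-\beta,\beta)$ there is $c(y)>0$, bounded below on compact subsets of this interval, such that for every admissible $(g,a)$ and all large $\lambda$ there is an admissible $(g',a')$ for which $\lambda+i(c_0+y)$ is a Dirichlet eigenvalue of multiplicity at least $c(y)\lambda$. As $\lambda\to\infty$, $(g',a')$ tends to $(g,a)$ in $C^\infty$, and the ratio of the two curvatures tends to $1$ uniformly on $M_+\setminus Z$.
\end{prop}

Let $(y_j)$ be a dense sequence in $(-\beta,\beta)$. Apply the proposition repeatedly, with $y=y_j$ and $\lambda=\lambda_j\to\infty$ at step $j$. After that step, the disc of radius $1/j$ about $\lambda_j+i(c_0+y_j)$ contains at least $c(y_j)\lambda_j$ eigenvalues. By continuity of the Riesz projectors, this remains true on a closed $C^2$ neighbourhood of the current pair.

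Take $\lambda_j$ so large that the new pair lies in the interior of all the earlier neighbourhoods, that it has moved by less than $2^{-j}$ in $C^j$, and that the ratio of curvatures exceeds $1-2^{-j}$. The pairs then converge in $C^\infty$. Lemma \ref{dyn} applies to the limit, which retains the eigenvalues in all the discs. Given $y$, a subsequence $y_j\to y$ proves Theorem \ref{main} for $n=4$.

For larger $n$, add components with constant damping $c_0+1$. For a real symmetric example, first replace $a$ by its realification. This is unitarily equivalent to $a\oplus\bar a$, so the exponents are each repeated twice; repetitions among the decay exponents are to be listed once in this case. \qed

\section{Proof of Proposition \ref{step}}\label{s3}

\subsection{Idea of the proof}

A wave in the first component that crosses the cylinder almost tangentially is amplified enormously in $3<r<4$. A tiny change of $\mu$ reflects such waves behind the amplifying region, and a tiny change of $b$ closes a feedback loop. We shall make the gain of the loop equal to $1$, to order $D$ in $\tau$, for $K$ angular modes at once. Since $KD$ is of order $\lambda$, this gives the required multiplicity.

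The first $D$ Taylor coefficients of the gain involve waves that have travelled for times of order $D$, a large power of $\log\lambda$. This is far beyond the Ehrenfest time. We reach these times through components $3$ and $4$. Their reference damping is constant, so their resolvents are those of the Laplacian; one supplies the positive times and the other the negative times. They communicate with the rest of the system only through $\varpi\Pi$. This term is invisible to the cocycle, but acts on waves at order $1/\lambda$. That is why earlier steps of the iteration do not spoil later ones.

The main task is to show that the $D$ coefficients can be prescribed. Once this is done, a contraction argument concludes.

\subsection{Notation}

Fix $(g,a)$ and $y$, and put
\[
\ell=\log\lambda,\qquad \xi=\ell^{-10},\qquad \xi_0=\ell^{-30},\qquad n_0=\lfloor\ell^{20}\rfloor .
\]
We write $O(\lambda^{s+})$ for $O(\lambda^s\ell^C)$. A quantity is \emph{negligible} if it is $O(e^{-c\ell^6})$ for some $c>0$. Unless stated otherwise, constants may depend on everything except $\lambda$.

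The Fourier mode $e^{im\theta}$ on $Z$ is called \emph{channel} $m$. It is a \emph{threshold} channel if $\big||m|-\lambda\big|\le\lambda\xi_0^2$. Otherwise it is \emph{propagating} if $|m|<\lambda$ and \emph{evanescent} if $|m|>\lambda$. For $|m|<\lambda$, let $\xi_m=(1-m^2/\lambda^2)^{1/2}$ be the radial velocity. We use the sets
\begin{gather*}
\cF=\{|m|\le0.9\lambda\},\qquad \cL=\{m\text{ propagating}:\xi_m\le10\xi\},\\
\cK=\{k\in n_0\mathbf N:\ \xi\le\xi_k\le1.1\xi\}.
\end{gather*}
Then $K=\#\cK\asymp\lambda\ell^{-40}$, and there are $o(K)$ threshold channels. For $k\in\cK$ put $k^*=k-\lfloor10^6\lambda\xi^2\rfloor$, so that $1400\xi<\xi_{k^*}<1500\xi$. Let $\pi_t$ be the projector onto the channels $|m|\le t\lambda$. Let $P=\pi_{0.9}1_Z$, an orthogonal projector of $L^2(M_+)$.

We first replace $g$ by the metric $g'$ of Lemma \ref{weyl}, with $N=1000$. From now on
\[
H=(-\Delta_{g'}-\lambda^2)/(2\lambda),
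\]
with Dirichlet conditions on $M_+$. We also add to $\mu$ the function
\[
\mu_1(r)=e^{-50/\xi}\,\psi'\big(\lambda\xi(r-r_c)\big).
\]
It remains to change $b$. Choose $r_2\in(6,7)$ such that $b=0$ for $r\le r_2$, and put $r_1=(6+r_2)/2$. The change will take place just to the right of $r_1$.

\paragraph{Domains and jets.}
Write $\tau=\lambda+ic_0+z$. Let $\cE_t$ be the open ellipse with foci $\pm\ell$ and minor semi-axis $t$. Let $\zeta$ be a conformal map of the strip $|\Im z|<\beta$ onto the unit disc, with $\zeta(iy)=0$. With $c_1>0$ to be chosen, put
\[
D=\lfloor c_1\lambda/K\rfloor\asymp\ell^{40},\qquad \Omega=\{|\zeta|<1-1/D\}.
\]
On $\Omega$ we have $|\Re z|\le C\log\ell$ and $|\Im z|\le\beta-c/D$.

Let $\mathcal H$ be the Hardy space $H^2$ of the strip. The space of jets of order $D$ at $iy$ is $\cJ=\mathcal H/\zeta^D\mathcal H$. Up to a constant factor, the norm of $u$ in $\cJ$ is the Euclidean norm of the first $D$ Taylor coefficients of $u(z(\zeta))z'(\zeta)^{1/2}$. Rescaling $\zeta$ by $1-1/D$ shows that, for $u$ and $\chi$ holomorphic in $\Omega$,
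\begin{equation}\label{jets}
\|u\|_\cJ\le\ell^C\sup_\Omega|u|,\qquad \|\chi u\|_\cJ\le e\sup_\Omega|\chi|\;\|u\|_\cJ .
\end{equation}
Here $\chi$ is scalar and $u$ may take values in a Hilbert space.

\paragraph{The reference operator.}
With $\nu=\tau/\lambda$ and $z_1=z+(z^2+c_0^2)/(2\lambda)$ we have
\[
Q:=\mathcal P(\tau)/(2\lambda)=H-z_1+i\nu\tilde a .
\]
Put $Q^0=H-z_1+i\nu a^0$. It is the direct sum of a block $Q_b$, on components $1$ and $2$, and of two scalar operators $Q_3$, $Q_4$. By considering imaginary parts we get $\|Q_b^{-1}\|\le3$ on $\cE_{1/4}$. On $\Omega$, for $j=3,4$,
\[
Q_j^{-1}=R_j+O(\lambda^{-1+}),\qquad R_j=(H-z+ia_j)^{-1}=O(\lambda^{0+}).
\]

The \emph{free} equation for component $j$ is the equation on the flat cylinder with constant damping $a_j$. The equation $Q^0U=0$ is free for $1\le r\le r_2$. In a propagating channel its solutions are the \emph{outward} wave $e^{i\kappa_{jm}r}$ and the \emph{inward} wave $e^{-i\kappa_{jm}r}$, where
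\begin{equation}\label{kappa}
\kappa_{jm}^2=\lambda^2-m^2+2\lambda(z_1-i\nu a_j),\qquad
\kappa_{jm}=-\lambda\xi_m-\frac{z-ia_j}{\xi_m}+O(\lambda^{-1+}).
\end{equation}
Write $\kappa_m=\kappa_{1m}=\kappa_{2m}$. For $z\in\cE_{1/4}$, the waves of components $1$ and $2$ decay in their direction of travel at a rate at least $1/(2\xi_m)$. This gives the following \emph{attenuation estimate}. At distance $s\ge\xi$ from the ends of an interval, a free solution in one of these components is $O(\xi_m^{-C}e^{-s/(2\xi_m)})$ times its $L^2$ norm on the interval. In threshold and evanescent channels it is negligible there. We put
\[
u_m=e^{i\kappa_m(r-r_1)+im\theta},\qquad \check u_m=e^{-i\kappa_m(r-r_1)+im\theta}.
\]
A solution is called \emph{regular} if it vanishes at $r=0$.

\subsection{The region $r<5$}

The resolvent of $Q$ is very large in the amplifying region. We replace this region by a small operator that has the same effect outside it. The first lemma is a version of Neishtadt's iteration \cite{N}.

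\begin{lem}\label{wkb}
Let $s$ be a fixed real Gevrey function with compact support, and let $\kappa$ be as in \eqref{kappa}, with $|a_j|\le1$. The equation $-u''-\kappa^2u+2i\tau su=0$ is solved, with residual $O(e^{-\lambda^c})$, by $\exp(\pm i\kappa\int^r(1+w_\pm))$. The functions $w_\pm$ vanish outside $\supp s$, are constant on intervals where $s$ is constant, and satisfy
\[
w_\pm=-\frac{i\tau s}{\kappa^2}+O(\lambda^{-2+}),\qquad
\kappa\int w_\pm=-\frac{i\tau}{\kappa}\int s+\frac{\tau^2}{2\kappa^3}\int s^2+O(\lambda^{-2+}).
\]
\end{lem}

\begin{proof}
The Riccati equation is $w=-i\tau s/\kappa^2-w^2/2\pm iw'/(2\kappa)$. Iterate it $N=\lfloor\lambda^{1/4}\rfloor$ times, starting from $0$. The norms $\|w\|_t=\sum_jt^j\sup|w^{(j)}|/j!^2$ are algebra norms, and $\|w'\|_{t-\delta}\le C\delta^{-2}\|w\|_t$. Decrease $t$ by $c/N$ at each step. Since $N^2/|\kappa|\to0$, all the iterates are $O(\lambda^{-1+})$, and each difference of iterates is at most half the preceding one. The two formulas follow by substitution and integration.
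\end{proof}

On bounded intervals, the solutions of these equations grow at most by $\exp(\ell^C)$. By Gronwall's lemma, the approximate solutions are therefore within a negligible error of exact ones. Taking $s=A\psi$, we find that in each propagating channel the regular solution for the second component of $Q^0$ has, on $1\le r\le r_2$,
\begin{equation}\label{wall}
|\text{outward amplitude}|\le e^{-A}\,|\text{inward amplitude}| .
\end{equation}

\begin{lem}\label{device}
There is a holomorphic family $W(z)=O(\lambda^{-1+})$, $z\in\cE_{1/4}$, of operators on $L^2(M_+)^4$ with the following properties.
\begin{enumerate}
\item $W$ acts channel by channel and does not couple the first component to the others. It vanishes in threshold channels, and on the first component in the channels of $\cL$. The function $WU$ is supported in $r<5$ and depends only on the restriction of $U$ to $r\le4$.
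\item Let $U$ be a regular solution of $(Q^0+W)U=0$ in $r\le5$. Apart from the channels and components just excluded, $U$ coincides near $r=5$ with a regular solution of $QU=0$.
\end{enumerate}
Moreover, for $k\in\cK$, the first component of $Q$ has a regular solution that equals $u_k+d_k\check u_k$ on $4\le r\le r_2$, with $d_k$ holomorphic and negligible.
\end{lem}

\begin{proof}
Let $m$ be propagating. Normalise the free waves as $e^{\pm i\kappa_{jm}(r-r_c)}$. Let $\mathcal T_m$ be the $8\times8$ matrix that takes the amplitudes at $r=1$ of a solution of $QU=0$ to its amplitudes at $r=4$.

Consider components $2,3,4$, at first without $\varpi$. Both half integrals of $\sigma$ vanish. By Lemma \ref{wkb}, the passage from $1$ to $r_c$, and the passage from $r_c$ to $4$, each multiply every amplitude by $1+O(\lambda^{-1+})$. On $[2,3]$ the three components obey the same equation, with damping $0$. Apply the lemma with $s=\varpi$ in the range of $\Pi$. Restoring $\varpi$ inserts the factor $1+(e^{\pm i\phi_m}-1)\Pi$ between the two passages, where
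\[
\phi_m=-\frac{1}{2\lambda\xi_m^3}\int\varpi^2+O(\lambda^{-2+}).
\]
So this block of $\mathcal T_m-1$ is $O(\lambda^{-1+})$. The entries that exchange inward and outward waves are negligible. For $j\ne j'$ in $\{2,3,4\}$,
\begin{equation}\label{entry}
(\mathcal T_m)_{(j,\pm),(j',\pm)}=\pm i\phi_m/3+O(\lambda^{-2+}).
\end{equation}

Consider the first component, at first without $\mu_1$. Since $\int\sigma_1=0$, its block of $\mathcal T_m$ is $1+O(\lambda^{-1+})$. At $r_c$, the solution that continues the inward wave has modulus between $e^{98/\xi_m}$ and $e^{102/\xi_m}$. The solution that continues the outward wave has the inverse size. Hence $\mu_1$ changes $\mathcal T_m$ by at most $\lambda^Ce^{-50/\xi+204/\xi_m}$, which is negligible for $m\notin\cL$.

Let $k\in\cK$. Across the support of $\mu_1$, use these two solutions renormalised to be $1$ at $r_c$. Variation of constants gives a transfer matrix $1+O(e^{-50/\xi})$, whose reflection entry has modulus
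\[
(1+o(1))\,\frac{e^{-50/\xi}}{\lambda\xi\xi_k}\Big|\int\psi'(t)e^{2it\xi_k/\xi}dt\Big|\ \ge\ \frac{e^{-50/\xi}}{\lambda}.
\]
The integral is bounded below because $\int\psi(t)\cos(\omega(t-\frac12))dt\ge\cos1.1$ for $2\le\omega\le2.2$. For the regular solution, the ratio of the outward to the inward amplitude in $r\ge4$ is therefore at least $\lambda^{-2}e^{-50/\xi+196/\xi_k}$. Moving the normalisation from $r_c$ to $r_1$ costs at most $e^{12/\xi}$. This proves the assertion on $d_k$.

We now define $W$. Let $\chi_m$ increase from $0$ to $1$, with $\chi_m'=\xi_m^{-1}\psi((r-r_c)/\xi_m)$. Given $U$, average $e^{\mp i\kappa_{jm}(r-r_c)}U_j$ against $\xi_m^{-1}\psi((r_c-r)/\xi_m)$. Correct these averages by a matrix $1+O(\lambda^{-\infty})$, so that they return the exact amplitudes when $U$ is free. Call the result $E_mU$, and identify amplitude vectors with free waves. Set
\begin{equation}\label{W}
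W_m=-[Q^0,\chi_m](\mathcal T_m-1)E_m,
\end{equation}
omitting the first component if $m\in\cL$. Then $W_m=O(\lambda^{-1+})$. If $(Q^0+W_m)U=0$, then $U$ is free on $[1,r_c]$, and so is $U-\chi_m(\mathcal T_m-1)E_mU$ on $[1,5]$. The amplitudes of $U$ on the two sides are thus related by $\mathcal T_m$, as required.

For evanescent $m$, put $V=Q-Q^0$ and $S_m=-Q_m^{-1}V$. Here $Q_m$ is the channel operator on the half line, with $b=0$ and a Dirichlet condition. Its real part is at least $c\lambda\xi_0^2$. Let $\chi$ pass from $1$ to $0$ within $(4.2,4.8)$, and set $W_m=[Q^0,\chi]S_m$. This is negligible by Agmon's estimate, and $Q(U+\chi S_mU)=(Q^0+W_m)U$.
\end{proof}

\subsection{Prescribing matrix elements}

The next lemma builds multiplication operators with prescribed matrix elements between channels.

\begin{lem}\label{grating}
Let $t\in\{1/8,1/4\}$, $\varsigma=\pm1$ and $r_*\in(6,7)$. Let $\mathcal A\subset\cL$ and $\mathcal B\subset\{m:\xi_m\ge100\xi\}$, and assume that one of these two sets is $n_0$-separated. Let $T_{pm}$, for $p\in\mathcal A$ and $m\in\mathcal B$, be holomorphic on $\cE_{2t}$ and bounded by $T$. There is a function $B$, linear in $(T_{pm})$ and supported in $r_*\le r\le r_*+\xi$, such that on $\cE_t$
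\[
\Big|\int B\,e^{i(\kappa_p+\varsigma\kappa_m)(r-r_*)+i(p+m)\theta}\,dr\,d\theta-T_{pm}\Big|
\le e^{-c\ell^2}\sup|T_{pm}|+e^{-\ell^6}T .
\]
It is a sum, over the pairs with $T_{pm}\ne0$, of terms
\[
e^{-i(p+m)\theta}e^{i\lambda(\xi_p+\varsigma\xi_m)r}f_{pm}(r),\qquad
|\widehat f_{pm}(\omega)|\le Te^{C\ell^4-c|\xi_p\omega/\ell^2|^{1/2}} .
\]
In particular $\|B\|_{C^N}\le C_NTe^{C\ell^4}$.
\end{lem}

\begin{proof}
Fix a pair $(p,m)$. Put $\rho=r-r_*$, $s=\xi_p/\ell^2$ and $\omega(z)=\kappa_p+\varsigma\kappa_m$. Then $|\omega'(0)|\asymp1/\xi_p$, and $x=(\omega(z)-\omega(0))/\omega'(0)$ equals $z+O(\lambda^{-1+})$. For a polynomial $q$, the function
\[
\frac1{2\pi}e^{-i(p+m)\theta}e^{-i\omega(0)\rho}\;q\big(i\omega'(0)^{-1}\partial_\rho\big)\big[s^{-1}\psi(\rho/s)\big]
\]
has matrix element $q(x)\int\psi(v)e^{is\omega'(0)xv}dv$ on the pair $(p,m)$. The integral is $1+O(1/\ell)$. Divide $T_{pm}$ by it, regard the quotient as a function of $x$, and let $q$ be its Chebyshev partial sum of degree $\lfloor\ell^3\rfloor$ for the interval $[-\ell,\ell]$. The relative error on $\cE_t$ is $e^{-c\ell^2}$, and the coefficients of $q$ are at most $Te^{C\ell^3}$. The Gevrey bounds on $\psi$ give the estimate for $\widehat f_{pm}$. Let $B$ be the sum of these functions.

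The term built for $(p,m)$ contributes to another pair $(p',m')$ only if $p+m=p'+m'$. In that case $|p-p'|\ge n_0$. Also $p$ and $p'$ have the same sign, since $|m-m'|\le2\lambda(1-5000\xi^2)$. The slope of $p\mapsto\lambda\xi_p$ on $\cL$ has modulus at least $1/(11\xi)$, while that of $m\mapsto\lambda\xi_m$ between points of $\mathcal B$ is at most $1/(100\xi)$. The radial frequencies therefore differ by at least $c\lambda|\xi_p-\xi_{p'}|\ge cn_0/\xi_p$; the terms that depend on $z$ are of lower order. The exponential factors are bounded on $0\le\rho\le s$. So the contribution is at most $Te^{C\ell^4-c\ell^9}$.
\end{proof}

\subsection{The response of the second component}

Let $F(z)=(F_{mk}(z))_{m\in\cF,\,k\in\cK}$ be an entire matrix function with $\|F\|=O(\sqrt\lambda)$ on $\cE_{1/2}$. It will be chosen in Section \ref{s36}. Put $r_0=r_1+200\xi$.

For a function $b_0$ supported in $r_0\le r\le r_0+\xi$, let $v_k$ be the decaying solution of the free equation for component $2$ on the infinite cylinder, with source $b_0u_k$. The Green function in channel $m$ is $(i\lambda/\kappa_m)e^{i\kappa_m|r-r'|}$. To the left of $r_0$, then, $v_k$ consists of inward waves. Their amplitudes are nonzero multiples of the matrix elements of Lemma \ref{grating} for the pairs $(k,-m)$, with $\varsigma=1$. Apply that lemma with $\mathcal A=\cK$, $\mathcal B=\{\xi_m\ge100\xi\}$ and $t=1/4$. We obtain $b_0$ such that
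\begin{equation}\label{vk}
v_k=\sum_{m\in\cF}F_{mk}(z)e^{-i\kappa_m(r-r_c)+im\theta}+\check u_{k^*}\qquad(r\le r_0).
\end{equation}
This holds up to errors $O(e^{-c\ell^2})$ in the displayed amplitudes, and negligible errors in the others. All channels of $b_0u_k$ lie in $\mathcal B$. For $r\ge r_0+\xi$ the function $v_k$ is negligible, since the integrals that give its outward amplitudes oscillate with frequency at least $\lambda\xi$.

Let $\cR$ be the $(2,2)$ entry of $(Q^0+W)^{-1}$, which is $O(\lambda^{0+})$ on $\Omega$. Let $\chi_*$ pass from $0$ to $1$ within $(4,5)$. Cutting $v_k$ off before $r_2$, we get, up to a negligible error,
\begin{equation}\label{wk}
w_k:=\cR(b_0u_k)=\chi_*v_k+\cR f_k,\qquad f_k=-[Q^0,\chi_*]v_k .
\end{equation}
For $x\in\C^\cF$, let $f(x)$ be the source obtained in the same way from the inward wave with amplitudes $x$ at $r_c$. Then $f_k=f(Fe_k)+O(e^{-c\ell^2})$.

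By the Schur complement formula, $\cR=\cR^{\rm dir}+\cR^{\rm aux}$. Here $\cR^{\rm dir}$ is the $(2,2)$ entry of the inverse of the block of $Q^0+W$ on components $1$ and $2$. It is holomorphic and bounded on $\cE_{1/4}$. On $\Omega$,
\[
\cR^{\rm aux}=\sum_{j=3,4}(Q_b^{-1})_{22}W_{2j}R_jW_{j2}(Q_b^{-1})_{22}+O(\lambda^{-3+}).
\]
Define
\[
I_jx=\lambda W_{j2}(Q_b^{-1})_{22}f(x).
\]
Let $O_ju$ be the vector of outward amplitudes at $r_1$, in the channels $|m|\le0.96\lambda$, of $\lambda(Q_b^{-1})_{22}W_{2j}u$. The function $\cR^{\rm aux}f_k$ is free on $(5,r_2)$. Its outward amplitudes in these channels form the $k$-th column of the matrix
\begin{equation}\label{aux}
\lambda^{-2}\widehat w+O(\lambda^{-5/2+}),\qquad \widehat w=\sum_{j=3,4}O_jR_jI_jF,
\end{equation}
where the error is measured in operator norm.

\begin{lem}\label{OI}
There is $C_0$, independent of $A$, $\beta$, $y$ and the admissible pair, such that the following holds for large $\lambda$.
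\begin{enumerate}
\item[(i)] $O_j$ and $I_j$ are holomorphic and bounded by $C_0$ on $\cE_{1/4}$, and $\|O_3-O_4\|+\|I_3-I_4\|\le C_0\beta$.
\item[(ii)] If $q$ is real, $|q|\le\ell/2$, and $u$ lies in the spectral subspace $|H-q|\le2\sqrt\beta$, then $|\pi_{0.9}O_3(q)u|$ and $|I_3(q)^*u|$ are both at least
\[
C_0^{-1}\|Pu\|-C_0(e^{-A}+\sqrt\beta)\|u\| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Constants in this proof are uniform as stated. By \eqref{entry} and \eqref{W}, the operators $\lambda W_{2j}$ and $\lambda W_{j2}$ have norm at most $C\xi_m^{-C}$ in channel $m$. Changing $j$ from $3$ to $4$ changes $\kappa_{jm}$ by $O(\beta/\xi_m)$, on intervals of length $\xi_m$. So it changes these operators by at most $C\beta\xi_m^{-C}+o(1)$.

Let $v$ be the regular solution for the second component of $Q^0$ with inward amplitudes $x$ at $r_c$. By \eqref{wall}, $Q^0(1-\chi_*)v=f(x)+O(e^{-A}|x|)$. Since $\|Q_b^{-1}\|\le3$,
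\[
(Q_b^{-1})_{22}f(x)=(1-\chi_*)v+O_{L^2}(e^{-A}|x|).
\]
The error is free on $(1,4)$, so the attenuation estimate absorbs the factors $\xi_m^{-C}$. This proves (i) for $I_j$. It also gives
\begin{equation}\label{Iform}
I_3x=\sum_{m\in\cF}p_mx_m\chi_m'(r)e^{-i\kappa_{3m}(r-r_c)+im\theta}+O(e^{-A}|x|),\qquad |p_m|\asymp1 .
\end{equation}

Next let $h$ solve the radial equation for the second component of $Q^0$ on the half line, with $b=0$ and source $\lambda W_{2j}u$. To the right of the source, $h$ is outward. By \eqref{entry}, \eqref{W} and \eqref{wall}, its amplitude at $r_c$ in a propagating channel is $-i\lambda\phi_m(E_mu)^+/3$, with error at most $Ce^{-A}\xi_m^{-C}\|u_{(m)}\|$. Here $u_{(m)}$ is the component of $u$ in channel $m$. By attenuation, $\|[Q^0,\chi_*]h\|\le C\|u\|$. Hence the function
\[
\lambda(Q_b^{-1})_{22}W_{2j}u=(1-\chi_*)h+(Q_b^{-1})_{22}[Q^0,\chi_*]h
\]
has norm at most $C\|u\|$ on $5<r<6$. This proves (i) for $O_j$. On $r<r_2$ this function differs from $h$ by a regular solution, so \eqref{wall} gives
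\begin{equation}\label{Oform}
\pi_{0.9}O_3u=\big(p_m'(E_mu)^+\big)_{m\in\cF}+O(e^{-A}\|u\|),\qquad |p_m'|\asymp1 .
\end{equation}

Finally, let $u$ be as in (ii). Variation of constants in the channels $m\in\cF$ gives, on $Z$,
\[
u_{(m)}=s_m\sin\big(r\sqrt{\lambda^2+2\lambda q-m^2}\big)+\epsilon_m,\qquad \sum_m\sup|\epsilon_m|^2\le C\beta\|u\|^2 .
\]
Thus $\|Pu\|\le C|s|+C\sqrt\beta\|u\|$. Inserting the expansion in \eqref{Oform}, and in the adjoint of \eqref{Iform}, bounds both quantities in (ii) from below by $c|s|-C(e^{-A}+\sqrt\beta)\|u\|$.
\end{proof}

\subsection{The linear problem}\label{s36}

\begin{lem}\label{linear}
The constants $A$, $\beta$, $c_1$ and the matrix $F$ can be chosen so that the following holds. There is a linear map $Y\mapsto b_1$, from $\cJ^{\cL\times\cK}$ to smooth functions supported in $r_1\le r\le r_1+150\xi$, such that
\[
\int b_1u_lw_k=Y_{lk}\ \text{ in }\cJ,\qquad \|b_1\|_{C^N}\le C_Ne^{C\ell^4}\|Y\| .
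\]
The constants $A$ and $\beta$ are absolute. The constant $c_1$ depends only on $y$, and is bounded below on compact subsets of $(-\beta,\beta)$.
\end{lem}

\begin{proof}
\emph{Step 1: a family of multipliers.} Choose real $\psi_1,\psi_2\in C_c^\infty((0,4\pi))$, each supported in an interval of length less than $2\pi$, with $\sum_{i,n}\psi_i(s+2\pi n)^2=1$. Put $\rho=r-r_1$ and
\[
b[x]=\frac1{2\pi}\sum_{i,l,m}x_{ilm}\,\xi_l^{-1}\psi_i(\rho/\xi_l)\,e^{\rho/\xi_l}\,e^{i\lambda(\xi_l+\xi_m)\rho-i(l+m)\theta}.
\]
The sum is over $i=1,2$, the integers $l$ within $\ell^2$ of $\cL$, and $|m|\le0.95\lambda$. Let $B(z)x$ be the matrix of the integrals $\int b[x]u_{l'}u_{m'}$, for $l'\in\cL$ and $|m'|\le0.96\lambda$.

The coefficient $x_{ilm}$ contributes only if $l'=l+j$ and $m'=m-j$ for some $j$, and then $l$ and $l'$ have the same sign. We may therefore treat the two signs separately. We take $l>0$; for $l<0$ one replaces $j$ by $-j$ in $\widehat\psi_{ij}$ below.

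Substitute $\rho=\xi_ls$ and use \eqref{kappa}. For $|j|\le\ell^2$ and $z\in\cE_{1/8}$, the contribution of $x_{ilm}$ is $x_{ilm}$ times
\[
\widehat\psi_{ij}(z)+O(\xi\ell^2),\qquad \widehat\psi_{ij}(z)=\int\psi_i(s)e^{i(j-z)s}ds .
\]
For $|j|>\ell^2$, both the exact factor and $\widehat\psi_{ij}$ are $O_N(\min(|j|,\sqrt\lambda)^{-N})$, by nonstationary phase. Let $B^0$ be the convolution operator with factors $\widehat\psi_{ij}$, where now $l\in\mathbf Z$, and let $B$ ignore the extra coefficients. Schur's test gives
\begin{equation}\label{model}
\|B-B^0\|\le C\xi\ell^4\quad\text{on }\cE_{1/8}.
\end{equation}

\emph{Step 2: the map $x\mapsto(Bx)\widehat w\in\cJ^{\cL\times\cK}$ has a right inverse of norm $O(\lambda^{-1/2})$.} We bound its transpose from below, first with $B^0$ in place of $B$. Let $\Gamma=(\gamma_{lk})$ with $\gamma_{lk}\in\cJ^*$, and put $\gamma_k(\alpha)=\sum_l\gamma_{lk}e^{il\alpha}$. By Parseval's formula in $l$, the squared norm of the image of $\Gamma$ is
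\[
\frac1{2\pi}\int_0^{2\pi}\Big|\sum_k\gamma_k(\alpha)\big(\pi_{0.95}\Psi_\alpha\widehat we_k\big)\Big|^2d\alpha .
\]
Here amplitude vectors are viewed as functions of $\theta$, and $\Psi_\alpha(z)$ is multiplication by the pair of functions
\[
\sum_j\widehat\psi_{ij}(z)e^{ij(\theta-\alpha)}=2\pi\!\!\sum_{s\equiv\alpha-\theta\ (2\pi)}\!\!\psi_i(s)e^{-izs},\qquad i=1,2 .
\]
The operator $\Psi_\alpha$ is bounded on $\cE_{1/8}$ by an absolute constant. For real $q$, $\Psi_\alpha(q)/2\pi$ is an isometry, and it shifts frequencies by $O(\ell)$ up to rapidly decaying tails. Hence
\[
|\pi_{0.95}\Psi_\alpha(q)w|\ge2\pi|\pi_{0.9}w|-o(1)|w| .
\]
So Lemma \ref{OI} remains true for the operators $\pi_{0.95}\Psi_\alpha O_j$, on $\cE_{1/8}$ and without the projector in (ii), with a larger absolute constant $C_1$.

We now fix $A$ large and $\beta$ small, so that Lemma \ref{gauss} applies with this $C_1$. We take $c_1$ and the random matrix $F$ from that lemma. Its probability of failure is at most $2e^{-\sqrt\lambda}$ for each $\alpha$. The matrices concerned have Lipschitz constant at most $\lambda^C$ in $\alpha$. Using a net, we find one $F$ with $\|F\|=O(\sqrt\lambda)$ on $\cE_{1/2}$ for which the lower bound of the lemma holds for all $\alpha$ and both signs of $l$, and its upper bound holds for the operators $O_j$ themselves. With $B^0$, the transpose is then bounded below by $c\sqrt\lambda$.

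To restore $B$, write $(B-B^0)(z)$ as a Cauchy integral over the boundary of the rectangle $|\Re\varsigma|\le3\ell/4$, $|\Im\varsigma|\le2\beta$. By \eqref{jets}, multiplication by $(\varsigma-z)^{-1}$ is bounded on $\cJ$. By \eqref{model} and the upper bound of Lemma \ref{gauss}, the transpose changes by $O(\xi\ell^5\sqrt\lambda)=o(\sqrt\lambda)$.

\emph{Step 3: removing the direct term.} Given $Y$, choose $x$ with $(Bx)\widehat w=\lambda^2Y$ and $|x|\le C\lambda^{3/2}\|Y\|$. The inward and evanescent parts of $\cR^{\rm aux}f_k$ contribute $O(\lambda^{-\infty})|x|$ to $\int b[x]u_lw_k$, by nonstationary phase and attenuation respectively. By \eqref{wk}, \eqref{aux} and \eqref{jets},
\[
\Big(\int b[x]u_lw_k\Big)_{l,k}=Y+T+O(\lambda^{-1+})\|Y\|,\qquad
T_{lk}=\int b[x]u_l\,(v_k+\cR^{\rm dir}f_k).
\]
The term $T$ is large. However, it is holomorphic on all of $\cE_{1/4}$, and bounded there by $\lambda^C\|Y\|$.

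Apply Lemma \ref{grating} with $\mathcal A=\cL$, $\mathcal B=\{k^*:k\in\cK\}$, $\varsigma=-1$, $r_*=r_1$ and $t=1/8$. We obtain $b'$ with
\[
\int b'u_l\check u_{k^*}=-T_{lk}+O(e^{-c\ell^2})\|Y\| .
\]
The function $b'u_l$ pairs only with channels that are evanescent or lie within $51\lambda\xi^2$ of some $k^*$. In these channels $\cR f_k$ is negligible on $\supp b'$, by attenuation on $(5,r_2)$. There $v_k$ reduces to $\check u_{k^*}$, with the errors described after \eqref{vk}. Thus $b[x]+b'$ solves the problem with error $O(\lambda^{-1+})\|Y\|$, and a Neumann series removes the error.
\end{proof}

\subsection{End of the proof of Proposition \ref{step}}

Put $\epsilon=e^{-\ell^5}$. For $\|Y\|\le\epsilon^{3/2}$, let $b_1$ be given by Lemma \ref{linear}, and add to $b$ the function
\[
b_\star=\epsilon b_0+\overline{b_1}.
\]
The new damping is admissible, and it tends to $a$ in $C^\infty$. It remains to choose $Y$.

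\paragraph{The feedback matrix.}
Let $\chi_0$ pass from $0$ to $1$ within $(r_1-\xi_0,r_1)$, and let $\chi_0^-$ do so within $(r_1-2\xi_0,r_1-\xi_0)$. Write $e_1$ for the first basis vector of $\C^4$. For $k\in\cK$ and $l\in\cL$, put
\[
U_k=(Q^0+W+i\nu\mathbf b_\star)^{-1}[Q^0,\chi_0]u_ke_1,\qquad
S_{lk}=\int\big([Q^0,\chi_0^-]u_le_1\big)\cdot U_k .
\]
The pairing is bilinear. For $r<r_1-\xi_0$, the first component of $U_k$ in a channel $l\in\cL$ is a regular free solution. It therefore equals
\[
\eta_{lk}(\check u_l+\varrho_lu_l),\qquad \varrho_l=-e^{2i\kappa_lr_1},
\]
and $\varrho_l$ is negligible. Computing a Wronskian gives $S_{lk}=-2\pi i\kappa_l\eta_{-l,k}/\lambda$.

The wave $u_k$ becomes negligible before it reaches $r_2$. So $(Q^0+W)^{-1}[Q^0,\chi_0]u_ke_1$ equals $\chi_0u_ke_1$, cut off before $r_2$, up to a negligible error. The same holds for the transposed operator, with $\chi_0^-u_l$. Expand $S_{lk}$ in powers of $\mathbf b_\star$. The term of order zero vanishes because the supports are disjoint. The term of order one vanishes because $\mathbf b_\star$ is off-diagonal. Up to a negligible error,
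\begin{equation}\label{born}
S_{lk}=-\nu^2\int(\epsilon\overline{b_0}+b_1)u_l\;\cR\big((\epsilon b_0+\overline{b_1})u_k\big)+O\big(\lambda^{0+}\sup|b_\star|^3\big).
\end{equation}

We claim that the two terms containing $\overline{b_0}u_l$ are negligible. By Lemma \ref{grating}, $b_0$ is a sum of terms with angular frequency $m-k'$ and radial frequency $\lambda(\xi_m+\xi_{k'})$, where $k'\in\cK$ and $m\in\cF\cup\{k^*:k\in\cK\}$. Radial frequencies are localised to within $o(\lambda\xi)$, up to negligible tails. On the relevant channels the slope of $m\mapsto\lambda\xi_m$ is at most $1/(1400\xi)$. We deduce the following.
\begin{itemize}
\item In a channel $p$, the radial frequencies of $b_0u_k$ are within $0.2\lambda\xi$ of $\lambda\xi_p$. All its channels are propagating.
\item For $l<0$, the radial frequencies of $\overline{b_0}u_l$ in a channel $-p$ are below $-\lambda\xi_p-0.9\lambda\xi$.
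\item For $l>0$, all channels of $\overline{b_0}u_l$ are evanescent.
\end{itemize}
Hence the free solution with source $\overline{b_0}u_l$ radiates nothing, up to negligible terms, and is negligible outside $r_0-\xi\le r\le r_0+2\xi$. It therefore equals $\cR^{t}(\overline{b_0}u_l)$ up to a negligible error. Its pairing with $\overline{b_1}u_k$ is negligible because the supports are disjoint. Its pairing with $b_0u_k$ is negligible because the frequencies do not match. This proves the claim.

By Lemma \ref{linear}, \eqref{born} now reads
\[
S=-\epsilon\nu^2Y+\mathcal N(Y)\quad\text{in }\cJ^{\cL\times\cK}.
\]
On the ball $\|Y\|\le\epsilon^{3/2}$, the map $\mathcal N$ is bounded by $\epsilon^3e^{C\ell^4}$ and has Lipschitz constant at most $\epsilon^{3/2}e^{C\ell^4}$. By the contraction principle, $S$ can be given any negligible value. We choose $Y$ so that
\begin{equation}\label{match}
\eta_{lk}=\delta_{lk}\frac{d_k}{1-d_k\varrho_k}\quad\text{in }\cJ,\qquad l\in\cL,\ k\in\cK .
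\end{equation}

\paragraph{Counting the root vectors.}
The function $\widetilde U_k=U_k+(1-\chi_0)u_ke_1$ solves the homogeneous equation, with the new damping, near $r=5$ and on the whole part of $M_+$ beyond it. We continue it to $r<5$ channel by channel.

In the channels and components covered by Lemma \ref{device}(2), it continues as an exact regular solution. In a channel $l\in\cL$, its first component near $r=5$ is $\eta_{lk}(\check u_l+\varrho_lu_l)+\delta_{lk}u_k$. By \eqref{match}, this equals
\[
\delta_{lk}(1-d_k\varrho_k)^{-1}(u_k+d_k\check u_k)\quad\text{modulo }(z-iy)^D,
\]
so it too continues as a regular solution, to this order.

The threshold channels remain. Consider $\sum_kc_k\widetilde U_k$ with $c_k\in\cJ$. Require that, in every threshold channel, the derivative of $\sum_kc_kU_k$ at $r=0$ vanish in $\cJ^4$. This imposes $o(KD)$ linear conditions. Those channels then vanish on $r\le5$, modulo $(z-iy)^D$, and can be continued by zero.

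The outward amplitude of the combination in channel $k$ of the first component is $c_k/(1-d_k\varrho_k)$. Distinct families $(c_k)$ therefore give distinct jets. We have obtained a space of dimension $(1-o(1))KD\ge c_1\lambda/2$ of jets $U(z)$, with values in $(H^2\cap H^1_0)(M_+)^4$, such that
\[
\mathcal P(\lambda+ic_0+z)U(z)=O((z-iy)^D).
\]
By the local normal form of a holomorphic Fredholm family \cite{GS}, the space of all such jets has dimension $\sum_i\min(D,m_i)$, where the $m_i$ are the partial multiplicities. The algebraic multiplicity $\sum_im_i$ is thus at least $c_1\lambda/2$. \qed

\appendix

\section{A Weyl law on short intervals}

We keep the notation $\ell$, $\xi_m$, $H$, $P$ of Section \ref{s3}. The proof of the next lemma uses Lloyd's observation \cite{L} that averaging a resolvent over Cauchy variables produces a complex potential.

\begin{lem}\label{weyl}
Let $g$ be admissible and $N\ge1$. For large $\lambda$ there is an admissible metric $g'$, tending to $g$ in the sense of Proposition \ref{step}, whose operator $H$ has the following property. If $\Phi\ge0$ and $|\Phi|+|\Phi'|\le\ell^N/(1+x^2)$, then
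\[
\Tr\Phi(H)\le1.1L\lambda\int\Phi+\lambda\ell^{-N},\qquad
\Tr P\Phi(H)\ge0.7L\lambda\int\Phi-\lambda\ell^{-N}.
\]
\end{lem}

\begin{proof}
Put $\eta=\ell^{-5N}$, $d=\eta^2$, $\gamma=\eta^{-10}$ and $s=\eta^{50}$. We use H\"ormander's pointwise Weyl law \cite{H} on the double $M$. It implies that the sum of $|\varphi(x)|^2$, over the normalised eigenfunctions of $H$ with eigenvalue in $[t,t+1]$, is $O(\lambda+\sqrt{\lambda|t|})$. This bound is uniform over $C^\infty$-bounded families of uniformly equivalent metrics.

Convolution with the Poisson kernel of width $\eta$ changes $\Phi$ by $O(\ell^N\eta^{1/2}/(1+x^2))$. By the bound just recalled, it is enough to find $g'$ such that, for all $w=x+i\eta$ with $|x|\le\eta^{-2}$,
\begin{equation}\label{goal}
\Tr\Im(H-w)^{-1}\le1.1\pi L\lambda,\qquad \Tr P\Im(H-w)^{-1}\ge0.7\pi L\lambda .
\end{equation}

\emph{The perturbation.} Choose $O(s^{-2})$ functions $\chi_i\ge0$, each supported in a disc of radius $s$, with bounded overlap and derivatives of order $k$ bounded by $C_ks^{-k}$. We require their sum $\Xi\le1$ to vanish on $\{r\le L+d\}$, to equal $1$ outside $\{r\le L+2d\}$, and to be radial in between. Let $\omega_i$ be independent Cauchy variables of width $\gamma$. Put
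\[
V=\sum\omega_i\chi_i,\qquad g'=(1-2V/\lambda)g .
\]
The event $\mathcal G=\{\max|\omega_i|\le\lambda^{1/10}\}$ has probability $1-O(\lambda^{-1/10+})$. On it, $g'-g=O(\lambda^{-9/10+})$ in every $C^k$. On $\supp V$ the curvature of $g$ is at most $-\exp(-C\log^2\ell)$. So $g'$ is admissible and converges as required.

In the rest of the proof $H$ refers to $g$, and $G_V=(H+V-w)^{-1}$. Since $\Delta_{g'}=(1-2V/\lambda)^{-1}\Delta_g$, on $\mathcal G$ the operator $G_V$ equals the resolvent for $g'$ multiplied on the right by $1+O(\lambda^{-4/5})$. It therefore suffices to prove \eqref{goal}, with some room, for
\[
Y_B=\Tr B\Im G_V=\eta\|BG_V\|_\HS^2,\qquad B\in\{\mathrm{Id},P\}.
\]
For the same reason, on $\mathcal G$ and for every measurable set $S$,
\begin{equation}\label{loc}
\|1_SG_V\|_\HS^2+\|G_V1_S\|_\HS^2\le C\lambda\eta^{-2}\,\mathrm{area}(S).
\end{equation}

\emph{Concentration.} Condition on $\mathcal G$; the $\omega_i$ remain independent. Change one of them by $\delta$, and let $X$ be the change in $G_V$. By the resolvent identity and \eqref{loc}, the trace norm of $X$ is at most $C|\delta|\lambda s^2\eta^{-2}$.

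We also need a bound independent of $\delta$. Let $\chi$ be a cutoff at scale $s$, equal to $1$ on the disc of radius $2s$ around $\supp\chi_i$ and supported well inside a disc $S$ of radius $Cs$. Then $(1-\chi)X=-G_V[H,\chi]X$. Away from $\supp\chi_i$, the functions $Xu$ solve the homogeneous equation. Caccioppoli's inequality thus gives $\|[H,\chi]X\|_\HS\le Cs^{-1}\|1_SX\|_\HS$. Therefore
\[
\|(1-\chi)X\|_\HS^2\le\|X\|\,\|G_V1_S\|_\HS\,\|[H,\chi]X\|_\HS\le C\lambda s\eta^{-3}.
\]
By \eqref{loc}, the same bound holds for $\|\chi X\|_\HS^2$. Altogether, $Y_B$ changes by at most $C\lambda\eta^{-2}\min(|\delta|s^2,s^{1/2})$.

Since $\mathbf P(|\delta|>t)\le C\gamma/t$, the Efron--Stein inequality \cite{ES} gives
\[
\operatorname{Var}Y_B\le C\lambda^2\eta^{-4}\gamma s^{1/2}=C\lambda^2\eta^{11}.
\]
Apply Chebyshev's inequality on a net of $O(\eta^{-5})$ values of $x$, with spacing $\eta^3$. With positive probability, both $Y_B$ are within $o(\lambda)$ of their conditional means at every point of the net. Between neighbouring points the Poisson kernels vary by a factor $1+o(1)$. It remains to show that
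\[
\E(Y_{\rm Id}|\mathcal G)\le1.05\pi L\lambda,\qquad \E(Y_P|\mathcal G)\ge0.71\pi L\lambda .
\]

\emph{The mean on $Z$.} The resolvent $G_V$ is holomorphic and bounded in each half plane $\Im\omega_i\le0$. Its unconditioned mean is therefore $G_\gamma=(H-i\gamma\Xi-w)^{-1}$.

In channel $m$, let $k^2=\lambda^2+2\lambda w-m^2$ with $\Im k>0$. The free Dirichlet Green function on the half line is $2\lambda k^{-1}\sin(kr_<)e^{ikr_>}$. The trace of its imaginary part over $[0,L]$ is
\[
t_m=\Im\int_0^Li\lambda k^{-1}(1-e^{2ikr})\,dr .
\]
On $[0,L]$, the diagonal block in channel $m$ of $G_V$, or of $G_\gamma$, differs from this Green function by an operator of rank one. That operator has norm at most $2/\eta$, and its range is spanned by $\sin kr$.

If $\big||m|-\lambda\big|\le\lambda\eta^4$, then $t_m=O(\lambda/|k|)$. These channels, rank one terms included, contribute $o(\lambda)$. If $|m|>\lambda(1+\eta^4)$, then $t_m=O(\lambda^2\eta/|k|^3)$, and the rank one term is $O(\eta^{-1}e^{-d|k|/2})$ on $[0,L-d]$. These channels contribute $o(\lambda)$ on $\{r\le L-d\}$. By \eqref{loc}, the collar $L-d\le r\le L+3d$ contributes $O(\lambda d/\eta)=o(\lambda)$.

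Let $|m|<\lambda(1-\eta^4)$. Continue $e^{ikr}$ into $L\le r\le L+3d$ by the first order WKB formula, with squared wave number $\lambda^2+2\lambda(w+i\gamma\Xi)-m^2/f^2$. There is no turning point, because $f\ge1$. The residual is $O(\lambda^{-1+})$. The wave decays by $e^{-c\gamma d}$, so it can be cut off before $L+3d$. Since $\|G_\gamma\|\le1/\eta$, the rank one term for $G_\gamma$ is $O(\lambda^{-1+})$.

The contribution of this channel to $Y_B$ is always $O(\lambda^{0+})$, so conditioning on $\mathcal G$ changes its mean by $o(1)$. Its conditional mean is thus $t_m+o(1)=(1+o(1))L/\xi_m$. Summing gives $(1+o(1))\pi L\lambda$ over all these channels, and $(2\arcsin0.9+o(1))L\lambda$ over $\cF$. Since $2\arcsin0.9>0.712\pi$, the bound for $Y_P$ follows.

\emph{The mean outside $Z$.} Let $\chi$ vanish on $\{r\le L+2d\}$ and equal $1$ outside $\{r\le L+3d\}$. Put $G_0=(H-i\gamma-w)^{-1}$. Then
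\[
\Tr\chi(\Im G_\gamma)\chi=\|(\eta+\gamma\Xi)^{1/2}G_\gamma\chi\|_\HS^2,\qquad
G_\gamma\chi=\chi G_0-G_\gamma[H,\chi]G_0 .
\]
The energy identity gives $\|(\eta+\gamma\Xi)^{1/2}G_\gamma\|\le\eta^{-1/2}$. With an elliptic estimate, it also gives $\|(\eta+\gamma\Xi)^{1/2}G_\gamma[H,\chi]\|\le C\eta^{-1/2}/d$. Since $\|G_0\|_\HS^2\le C\lambda/\gamma$, the commutator term has squared norm $O(\lambda\eta^5)$. As $\gamma\to\infty$, the pointwise Weyl law on $M$ gives
\[
(\eta+\gamma)\|\chi G_0\|_\HS^2\le(1+o(1))\,\lambda\,\mathrm{area}(M_+\setminus Z)\le L\lambda/50 .
\]
Conditioning increases the mean of a nonnegative variable by at most a factor $1+o(1)$. This proves the bound for $Y_{\rm Id}$.
\end{proof}

\section{A Gaussian matrix}

We use the following result of Bandeira, Boedihardjo and van Handel \cite[Section 2.1, and the bounds on the smallest singular value in Section 3]{BBH}. Let $X=\sum_ig_iX_i$, where the $g_i$ are independent standard real Gaussians and the $X_i$ are complex matrices with at most $N$ rows and columns. Put
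\[
\sigma^2=\max(\|\E X^*X\|,\|\E XX^*\|),\qquad v=\sup_{|c|=1}\Big\|\sum_i c_iX_i\Big\|_\HS,
\]
and $\epsilon_t=C(v\sigma)^{1/2}(\log N)^{3/4}+Cvt$. With probability at least $1-2e^{-t^2}$, every unit vector $x$ satisfies
\begin{equation}\label{bbh}
\lambda_{\min}(\E X^*X)^{1/2}-\|\E XX^*\|^{1/2}-\epsilon_t\ \le\ |Xx|\ \le\ 2\sigma+\epsilon_t .
\end{equation}

For $q\in\beta\mathbf Z$, put $\vartheta_q(z)=\exp(-(z-q)^2/(12\beta^2))$. Let $g_q$ be independent standard real Gaussian matrices indexed by $\cF\times\cK$, and put
\[
F(z)=\sum_{|q|\le\ell/2}\vartheta_q(z)^3g_q .
\]
With probability tending to $1$, $\|F\|=O(\sqrt\lambda)$ on $\cE_{1/2}$.

\begin{lem}\label{gauss}
Given $C_1$, there is $\delta>0$ such that, for $\beta\le\delta$, the following holds with constants $c_1,c,C>0$ depending only on $C_1$, $\beta$ and $y$, locally uniformly in $y$. Let $H$ satisfy Lemma \ref{weyl} with $N=1000$, and let $\lambda$ be large. For $j=3,4$, let $I_j:\C^\cF\to L^2$ and $O_j:L^2\to\C^{N'}$, with $N'\le10\lambda$, be holomorphic and bounded by $C_1$ on $\cE_{1/8}$. Assume $\|O_3-O_4\|+\|I_3-I_4\|\le C_1\beta$. For $\Gamma=(\gamma_k)\in(\cJ^*)^\cK$, put
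\[
X\Gamma=\sum_k\gamma_k\Big(\sum_jO_jR_jI_jFe_k\Big).
\]
Then $\|X\|\le C\sqrt\lambda$ with probability at least $1-2e^{-\sqrt\lambda}$.

Assume in addition that, for real $|q|\le\ell/2$ and $u$ in the spectral subspace $|H-q|\le2\sqrt\beta$,
\begin{equation}\label{obs}
\min\big(|O_3(q)u|,|I_3(q)^*u|\big)\ge C_1^{-1}\|Pu\|-\delta\|u\| .
\end{equation}
Then, with the same probability, $|X\Gamma|\ge c\sqrt\lambda\|\Gamma\|$ for all $\Gamma$ as well.
\end{lem}

\begin{proof}
For $\gamma\in\cJ^*$ and a scalar function $\chi$, write $\gamma\chi$ for the functional $u\mapsto\gamma(\chi u)$. Put
\[
A_q(\gamma)=\gamma\Big(\vartheta_q^3\sum_jO_jR_jI_j\Big).
\]
Then $\E|X\Gamma|^2=\sum_{k,q}\|A_q(\gamma_k)\|_\HS^2$. In Steps 1 and 2 the constants depend only on $C_1$ and $L$.

\emph{Step 1: norms on $\cJ^*$.} Put $k^j_x(z)=(x-z+ia_j)^{-1}$ and $k_x=k_x^3+k_x^4$. The Fourier transforms in $x$ of $\gamma(k_x^3)$ and $\gamma(k_x^4)$ are supported on opposite half lines. By Plancherel's formula and the Fourier description of $\mathcal H$,
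\begin{equation}\label{planch}
\int|\gamma(k_x)|^2dx=\sum_j\int|\gamma(k^j_x)|^2dx
=2\pi\int e^{-2\beta|t|}|\gamma(e^{-itz})|^2dt\asymp\|\gamma\|^2 .
\end{equation}
By Cauchy's estimates on $\Omega$, the function $\gamma(k_x^j)$ and its derivative are at most $\ell^{200}\|\gamma\|/(1+|x|)$. So Lemma \ref{weyl} applies to its squared modulus, and gives
\begin{equation}\label{hs}
\|\gamma(R_j)\|_\HS^2\le C\lambda\|\gamma\|^2 .
\end{equation}

We also have
\begin{equation}\label{frame}
c\|\gamma\|^2\le\sum_{|q|\le\ell/2}\|\gamma\vartheta_q^3\|^2\le C\sum_{|q|\le\ell/2}\|\gamma\vartheta_q\|^2\le C\|\gamma\|^2 .
\end{equation}
The upper bounds hold because $\sum_q|\vartheta_q|^2$ is bounded on the strip. For the lower bound, Poisson summation shows that $\Theta=\sum_{q\in\beta\mathbf Z}\vartheta_q^6$ is bounded away from zero on the strip. Write $u=\sum_q\vartheta_q^3\cdot(\vartheta_q^3u/\Theta)$ and use the Cauchy--Schwarz inequality. The terms with $|q|>\ell/2$ contribute $O(e^{-\ell})$, by \eqref{jets}.

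\emph{Step 2: the matrix $\E X^*X$.} Apply Cauchy's formula to $\vartheta_qO_j$ and $\vartheta_qI_j$ on the boundary of the rectangle $|\Re\varsigma|\le3\ell/4$, $|\Im\varsigma|\le2\beta$. It represents each of them as an integral, of total mass at most $C$, of constant operators of norm at most $1$ multiplied by the functions $\beta/(\varsigma-z)$. These functions are bounded by $1$ on $\Omega$. For $\vartheta_q(O_j-O_3(q))$ and $\vartheta_q(I_j-I_3(q))$ the mass is at most $C\beta$.

By \eqref{jets} and \eqref{hs}, it follows that $\|A_q(\gamma)\|_\HS\le C\sqrt\lambda\|\gamma\vartheta_q\|$. Hence $\|\E X^*X\|\le C\lambda$. It also follows that
\[
\|A_q(\gamma)-O_3(q)\varphi(H)I_3(q)\|_\HS\le C\beta\sqrt\lambda\,\|\gamma\vartheta_q\|,\qquad
\varphi(x)=\gamma(\vartheta_q^3k_x).
\]

The function $\varphi$ is concentrated near $q$. Indeed,
\[
(x-q)\varphi(x)=2\gamma(\vartheta_q^3)+\sum_j\gamma\big(\vartheta_q^3\,(z-q-ia_j)k_x^j\big).
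\]
The first term is at most $C\sqrt\beta\|\gamma\vartheta_q\|$. By \eqref{planch}, the second has $L^2$ norm at most $C\beta\|\gamma\vartheta_q\|$. So, using a smooth cutoff, we can write $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ is supported in $|x-q|\le2\sqrt\beta$ and $\|\varphi_1\|_{L^2}\le C\beta^{1/4}\|\gamma\vartheta_q\|$.

Apply \eqref{obs} to the columns of $\varphi_0(H)I_3(q)$, and then to those of $\varphi_0(H)^*P$. This gives
\[
\|O_3(q)\varphi_0(H)I_3(q)\|_\HS\ge C_1^{-2}\|P\varphi_0(H)P\|_\HS-C\delta\|\varphi_0(H)\|_\HS .
\]
Decomposing $\varphi_0(H)$ into four blocks with respect to $P$, and using Lemma \ref{weyl}, we get
\begin{align*}
\|P\varphi_0(H)P\|_\HS^2&\ge2\Tr P|\varphi_0|^2(H)-\Tr|\varphi_0|^2(H)\\
&\ge0.3L\lambda\int|\varphi_0|^2-3\lambda\ell^{-1000}\|\gamma\|^2 .
\end{align*}
Lemma \ref{weyl} also bounds $\|\varphi_0(H)\|_\HS$ and $\|\varphi_1(H)\|_\HS$. Together with \eqref{planch}, this yields
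\[
\lambda^{-1/2}\|A_q(\gamma)\|_\HS\ge c\|\gamma\vartheta_q^3\|-C(\delta+\beta^{1/4})\|\gamma\vartheta_q\|-\ell^{-10}\|\gamma\| .
\]
Sum the squares over $q$ and use \eqref{frame}. If $\delta$ is small enough, we obtain $\E X^*X\ge c\lambda$.

\emph{Step 3: the matrix $\E XX^*$.} Constants may now depend on $\beta$ and $y$, but not on $c_1$. Let $(\gamma_i)$ be an orthonormal basis of $\cJ^*$. Then
\[
\E XX^*=K\sum_{q,i}A_q(\gamma_i)A_q(\gamma_i)^* .
\]
The Cauchy representation of Step 2, the spectral theorem and \eqref{jets} give
\[
\|\E XX^*\|\le CK\sum_q\max_j\sup_x\|\vartheta_qk_x^j\|_\cJ^2 .
\]
Put $p=x+ia_j$, a boundary point of the strip, so that $k_x^j=1/(p-z)$. Up to a function whose norm in $\mathcal H$ is bounded, $\vartheta_qk_x^j$ equals $\vartheta_q(p)$ times the Szeg\H o kernel
\[
\frac{\pi/(4\beta)}{\sinh\big(\pi(p-z)/(4\beta)\big)}=\frac{\zeta'(p)^{1/2}\zeta'(z)^{1/2}}{\zeta(p)-\zeta(z)} .
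\]
The squared norm of this kernel in $\cJ$ is a constant times $D|\zeta'(p)|\le CDe^{-c|x|}$. Hence $\|\vartheta_qk_x^j\|_\cJ^2\le C(De^{-c|q|}+1)$. Summing over the $O(\ell)$ values of $q$ gives
\[
\|\E XX^*\|\le CKD\le Cc_1\lambda .
\]
Choose $c_1$ so that this is at most a quarter of the lower bound of Step 2.

Finally, $v^2\le\sum_{q,i}\|A_q(\gamma_i)\|^2=O(\lambda^{0+})$ and $\sigma=O(\sqrt\lambda)$. With $t=\lambda^{1/4}$ we have $\epsilon_t=O(\lambda^{1/4+})$, and \eqref{bbh} proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} N.~Anantharaman, Spectral deviations for the damped wave equation, \emph{Geom. Funct. Anal.} 20 (2010).
\bibitem{AL} M.~Asch and G.~Lebeau, The spectrum of the damped wave operator for a bounded domain in $\mathbf R^2$, \emph{Experiment. Math.} 12 (2003).
\bibitem{BBH} A.~Bandeira, M.~Boedihardjo and R.~van Handel, Matrix concentration inequalities and free probability, \emph{Invent. Math.} 234 (2023); arXiv:2108.06312.
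\bibitem{Bo} J.~Bochi, Genericity of zero Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem{BV} C.~Bocker and M.~Viana, Continuity of Lyapunov exponents for random two-dimensional matrices, \emph{Ergodic Theory Dynam. Systems} 37 (2017).
\bibitem{BS} W.~Bordeaux Montrieux and J.~Sj\"ostrand, Almost sure Weyl asymptotics for non-self-adjoint elliptic operators on compact manifolds, arXiv:0903.2937.
\bibitem{ES} B.~Efron and C.~Stein, The jackknife estimate of variance, \emph{Ann. Statist.} 9 (1981).
\bibitem{GS} I.~Gohberg and E.~Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, \emph{Math. USSR Sb.} 13 (1971).
\bibitem{Go} Y.~Gong, The spectral concentration for damped waves on compact Anosov manifolds, arXiv:2411.02929.
\bibitem{HaS} M.~Hager and J.~Sj\"ostrand, Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators, \emph{Math. Ann.} 342 (2008).
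\bibitem{HS} M.~Hitrik and J.~Sj\"ostrand, Diophantine tori and Weyl laws for non-selfadjoint operators in dimension two, arXiv:1102.0889.
\bibitem{H} L.~H\"ormander, The spectral function of an elliptic operator, \emph{Acta Math.} 121 (1968).
\bibitem{Kt} G.~Klein, \emph{Stabilisation et asymptotique spectrale de l'\'equation des ondes amorties vectorielle}, PhD thesis, Universit\'e de Strasbourg, 2018.
\bibitem{K} G.~Klein, Spectral asymptotics for the vectorial damped wave equation, arXiv:2111.08982.
\bibitem{L} P.~Lloyd, Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states, \emph{J. Phys. C} 2 (1969).
\bibitem{MM} A.~Markus and V.~Matsaev, Comparison theorems for spectra of linear operators and spectral asymptotics, \emph{Trudy Moskov. Mat. Obshch.} 45 (1982).
\bibitem{N} A.~Neishtadt, The separation of motions in systems with rapidly rotating phase, \emph{J. Appl. Math. Mech.} 48 (1984).
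\bibitem{P} Ya.~Pesin, Characteristic Lyapunov exponents and smooth ergodic theory, \emph{Russian Math. Surveys} 32 (1977).
\bibitem{Sj} J.~Sj\"ostrand, Asymptotic distribution of eigenfrequencies for damped wave equations, \emph{Publ. Res. Inst. Math. Sci.} 36 (2000).
\bibitem{W} W.~M.~Wonham, On pole assignment in multi-input controllable linear systems, \emph{IEEE Trans. Automat. Control} 12 (1967).
\bibitem{Wu} W.~Wu, On the ergodicity of geodesic flows on surfaces of nonpositive curvature, arXiv:1309.6539.
\end{thebibliography}

\end{document}
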